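\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vac}{\boldsymbol{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BV}{\mathcal{BV}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}

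\begin{document}
\title[Homotopy Gerstenhaber structures]{Homotopy Gerstenhaber Structures on All Topological Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Lian--Zuckerman conjecture with no restriction on conformal weights and no condition on the square of the antighost. More generally, every differential graded vertex algebra in characteristic zero whose translation operator vanishes in cohomology carries a $G_\infty$ structure extending the Lian--Zuckerman operations. The structure is given by universal rational formulas, and its isotopy class depends only on the differential graded vertex algebra. For topological vertex algebras with $G_{(1)}^2=0$ it extends to a $BV_\infty$ structure. We give applications to string backgrounds and to the chiral de Rham complex, and show that every unital differential Gerstenhaber algebra arises from the construction up to quasi-isomorphism.
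\end{abstract}
\maketitle

\section*{Introduction}

An identity which holds in the cohomology of a complex will often hold on the complex itself only up to homotopy. One then wants to know whether the homotopies can be chosen coherently. For the identities of a Gerstenhaber algebra such a choice is called a $G_\infty$ structure, and the best known example is the one predicted by Deligne on the Hochschild complex.

This paper concerns an example from string theory. Lian and Zuckerman~\cite{lz} wrote down a product and a bracket on a topological vertex algebra $V$ which make its BRST cohomology a Gerstenhaber algebra. The Lian--Zuckerman conjecture, formulated in~\cite[Conjecture 2.3]{kvz}, asserts that these two operations belong to a $G_\infty$ structure on $V$. As in~\cite{ggt}, we understand $G_\infty$ structures in the sense of Tamarkin and Tsygan~\cite{tt}.

G\'alvez, Gorbounov and Tonks~\cite{ggt} proved the conjecture when the conformal weights are non-negative and only finitely many fermionic degrees occur in each weight. G\'alvez-Carrillo, Tonks and Vallette~\cite[Theorem 28]{gtv} obtained a homotopy Batalin--Vilkovisky structure, again for non-negative weights. Both proofs start from a strict structure in weight zero and extend it over the acyclic components of positive weight. When negative weights occur the starting point is lost. This happens already for the bosonic string, whose ghost field has weight $-1$.

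Theorem~\ref{maintheorem} below proves the conjecture in full. It applies to any differential graded vertex algebra $(V,d)$ whose translation operator $T$ is zero in cohomology, and to any linear map $g$ with $[d,g]=T$. We need no conformal grading or Virasoro element, and $g$ need not be a derivation or have square zero. The higher operations are universal expressions with rational coefficients, and up to isotopy they do not depend on $g$. For topological vertex algebras with $G_{(1)}^2=0$, a class which includes all those in the sense of~\cite{ggt}, Theorem~\ref{bvtheorem} extends the structure to a $BV_\infty$ structure, in arbitrary weights. Remark~\ref{counter} shows that this second statement fails if the condition on $G_{(1)}$ is omitted.

Our method is to solve the obstruction problem once, in an operad $\cF$ of universal operations built from correlation functions and a freely adjoined homotopy $g$. Theorem~\ref{main} shows that the part of $\cF$ of weight zero is a resolution of the Gerstenhaber operad. The failure of $g$ to be a square zero derivation contributes cohomology only in positive weights, where it does no harm.

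There is also a geometric approach to the conjecture, through forms on moduli spaces~\cite{getzler,huang}. By this route Huang and Zhao~\cite{hz} constructed a homotopy Gerstenhaber structure on a locally convex completion of $V$. They allow negative weights, but work over $\mathbb C$, impose local grading restrictions and assume $G_{(1)}^2=0$; they note that their construction needs the last assumption. Algebras over the little discs operad are obtained from factorization algebras with homotopically trivial translations by Elliott and Safronov~\cite{es}, and Butson~\cite{butson} discusses the corresponding picture for vertex algebras in which $g$ is a derivation. Zeitlin~\cite{zeitlin} studied the first higher associativity homotopies by integration over polytopes.

We borrow two ingredients. The description of vertex algebras by a cooperad of correlation functions, and the use of partial fractions to study that cooperad, are due to Hortsch, Kriz and Pultr~\cite{hkp}. The idea that logarithmic forms account for the formality of de Rham models of the little discs operad goes back to Beilinson and is developed in~\cite{vaintrob,dpp}.

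Since our formulas are universal they apply to sheaves. We thus remove the Calabi--Yau hypothesis from the application to the chiral de Rham complex in~\cite{ggt}. We also show that the construction produces every unital differential Gerstenhaber algebra up to quasi-isomorphism.

The paper is arranged as follows. Two preliminary sections collect what we need about operads and homotopy algebras. The third constructs $\cF$ and computes its cohomology in non-positive weights, with no reference to vertex algebras. In the fourth we let $\cF$ act and deduce the conjecture and its Batalin--Vilkovisky form. The last contains the applications.

\section{Graded algebra and operads}

Differentials have degree $+1$, the degree of $a$ is written $|a|$, and the Koszul sign rule is in force; in particular commutators are graded. Our operads are differential graded (dg) operads over $\Q$ without nullary operations. They act on complexes over a field $k$ of characteristic zero by $k$-multilinear maps. A general reference is~\cite{lv}.

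Many objects will have a second $\Z$-grading, the \emph{weight}, written as a superscript. It is preserved by differentials, is additive under composition, and does not affect signs. If $\cP$ is an operad with weights then $\cP^0$ is a suboperad.

We write $\cP\langle c\rangle$ for the operad obtained by freely adjoining a unary operation $c$ to $\cP$. As a graded vector space $\cP\langle c\rangle(n)$ is a direct sum over rooted trees with $n$ labelled leaves in which every vertex has at least one input. A vertex with $p$ inputs carries a tensor factor $\cP(p)$, and each edge joining two vertices carries the symbol $c$. To compose, one grafts two trees and contracts the new edge using the composition of $\cP$.

If a cocommutative dg Hopf algebra $U$ acts on $\cP$, the \emph{semidirect product} $\cP\rtimes U$ has components $\cP(n)\otimes U^{\otimes n}$. Its algebras are the $\cP$-algebras in the category of dg $U$-modules~\cite{sw}.

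We record a standard consequence of homological algebra.

\begin{lem}\label{tor}
Let $R=\Q[T_1,\dots,T_p]$, with each $T_i$ of degree zero and weight one. Let $C$ be a weight graded $R$-module such that $\Tor^R_*(C,\Q)$ is finite dimensional and of weight zero. Let $M$ be a complex of free weight graded $R$-modules, bounded above in degree. If the total cohomology $H(M)$ is finite dimensional and lies in weights $\geq w$, then so does $H(C\otimes_RM)$, and it too is finite dimensional.
\end{lem}
\begin{proof}
The module $H(M)$ has a finite filtration whose quotients are copies of $\Q$ in weights $\geq w$. Hence $\Tor^R_*(C,H(M))$ is finite dimensional and lies in weights $\geq w$. It is the second page of the K\"unneth spectral sequence, which converges to $H(C\otimes_RM)$.
\end{proof}

\section{$G_\infty$- and $BV_\infty$-algebras}

Let $\cG$ be the Gerstenhaber operad. As generators we take a symmetric product of degree $0$ and a symmetric bracket of degree $-1$; the usual bracket $[x,y]$ is $(-1)^{|x|}$ times the symmetric one. The Batalin--Vilkovisky operad is $\BV=\cG\rtimes\Lambda[b]$, where the primitive element $b$ of degree $-1$ acts by the derivation which sends the product to the bracket~\cite{getzler,sw}. Let
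\[
\kappa\colon\cG_\infty\to\cG,\qquad \kappa\colon\BV_\infty\to\BV
\]
be the Koszul resolutions; for the second see~\cite[Section 1]{gtv}.

\begin{defn}
A \emph{$G_\infty$ structure}, or a \emph{$BV_\infty$ structure}, on a complex $(V,d)$ is a morphism of dg operads from $\cG_\infty$, or from $\BV_\infty$, to $\End_V$.
\end{defn}

Equivalently, a $G_\infty$ structure is a square zero coderivation $\gamma$ of degree one, with linear part $d$, on the cofree conilpotent coalgebra on $V$ over the Koszul dual cooperad of $\cG$. This is the notion of~\cite{tt,ggt}, in the dual form which requires no finiteness assumption. A \emph{$G_\infty$ morphism} is a morphism of these dg coalgebras, and an \emph{isotopy} is a $G_\infty$ morphism whose linear part is the identity.

We use only the following properties of the two resolutions. Each is free as a graded operad on a symmetric collection $E=\bigoplus_{r\geq1}E_r$, and
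\begin{equation}\label{triang}
dE_r\;\subseteq\;\text{the suboperad generated by }E_1,\dots,E_{r-1}.
\end{equation}
For $\cG_\infty$ the space $E_r$ consists of the generators of arity $r+1$, and $E_1$ is spanned by the product $m_2$ and the bracket $m_{1,1}$. The dg operad $\BV_\infty$ is obtained from $\cG_\infty$ by adding further generators to each $E_r$. In $E_1$ one adds just a unary cocycle $\Delta$, with $\kappa\Delta=b$. In both cases $\kappa$ vanishes on $E_r$ for $r\geq2$.

\begin{lem}\label{lift}
Let $\cP$ be $\cG_\infty$ or $\BV_\infty$, let $f\colon\cP\to\cR$ be a morphism of dg operads, and let $\pi\colon\cQ\to\cR$ be a surjective quasi-isomorphism of dg operads. Suppose that subcollections $E'_r\subseteq E_r$ generate a dg suboperad $\cP'$. Then every lift of $f|_{\cP'}$ to $\cQ$ extends to a lift $\Phi\colon\cP\to\cQ$ of $f$.
\end{lem}
\begin{proof}
Choose a section $\sigma$ of $\pi$ which is a chain map, and a contracting homotopy $h$ of $\ker\pi$. By averaging we may take both to be equivariant. Suppose $\Phi$ is defined on $E_1,\dots,E_{r-1}$. For $e$ in an equivariant complement of $E'_r$ in $E_r$, the element $\Phi(de)-\sigma f(de)$ is defined by~\eqref{triang} and is a cocycle in $\ker\pi$. Put
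\begin{equation}\label{recursion}
\Phi(e)=\sigma f(e)+h\bigl(\Phi(de)-\sigma f(de)\bigr).
\end{equation}
Then $\pi\Phi(e)=f(e)$ and $d\Phi(e)=\Phi(de)$.
\end{proof}

\begin{prop}\label{unique}
Let $\pi\colon\cQ\to\cG$ be a surjective quasi-isomorphism and let $\Phi_0,\Phi_1\colon\cG_\infty\to\cQ$ be lifts of $\kappa$. On any $\cQ$-algebra $V$ the two resulting $G_\infty$ structures are isotopic.
\end{prop}
\begin{proof}
Let $\cQ'\subset\cQ\otimes\Q[t,dt]$ be the inverse image of $\cG\otimes1$. Evaluation at $t=0,1$ maps $\cQ'$ onto $\cQ\times_\cG\cQ$. The kernel is the tensor product of $\ker\pi$ with a complex, so it is acyclic. By Lemma~\ref{lift} the pair $(\Phi_0,\Phi_1)$ lifts to $\cQ'$.

The resulting morphism $\cG_\infty\to\End_V\otimes\,\Q[t,dt]$ amounts to a family $\gamma(t)$ of $G_\infty$ structures joining the given ones, together with degree zero coderivations $\lambda(t)$ such that $\dot\gamma=[\lambda,\gamma]$. Both are polynomial in $t$ in each arity. The coderivation $\lambda$ has no linear part, so it lowers word length. The iterated integral solution of $\dot u=\lambda u$, $u(0)=1$, is therefore a finite sum on each element. It is a family of coalgebra automorphisms with identity linear part, and $u^{-1}\gamma u$ is constant. Thus $u(1)$ is an isotopy.
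\end{proof}

\section{Main theorem}

We now construct the operad of universal operations. For a non-empty finite set $I$ let
\[
O(I)=\Q[z_i,(z_i-z_j)^{-1}],\qquad \Omega(I)=O(I)\otimes\Lambda[dz_i]
\qquad(i,j\in I,\ i\neq j).
\]
Thus $\Omega(I)$ is the algebraic de Rham complex of the space of configurations of $I$ on the affine line. Give $z_i$ and $dz_i$ weight one, and put
\[
\cD(I)=\bigoplus_{w\in\Z}\cD^w(I),\qquad \cD^w(I)=\bigl(\Omega(I)^w\bigr)^*.
\]
Here we take the full linear dual of each weight space. A functional on $q$-forms has degree $-q$, and $d\phi=-(-1)^{|\phi|}\phi\circ d$. Functionals are extended by zero to the other weights and degrees. We write $\cD(n)$ when $I=\{1,\dots,n\}$.

Let $i\in I$ and $K=(I\setminus\{i\})\sqcup J$, and write $y_j$ for the coordinates in $\Omega(J)$. The substitution
\[
z_j\mapsto z_i+ty_j\quad(j\in J),\qquad z_a\mapsto z_a\quad(a\in I\setminus\{i\}),
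\]
in which $t$ is a formal constant, sends every difference of coordinates to an invertible Laurent series. It defines a morphism of dg algebras
\[
\varepsilon\colon\Omega(K)\to\bigl(\Omega(I)\otimes\Omega(J)\bigr)((t)).
\]
If $\omega$ has weight $w$, the coefficient $\varepsilon_v\omega$ of $t^v$ in $\varepsilon\omega$ lies in the algebraic tensor product $\Omega(I)^{w-v}\otimes\Omega(J)^v$. For $\phi\in\cD^u(I)$ and $\psi\in\cD^v(J)$ we may therefore define
\[
\phi\circ_i\psi=(\phi\otimes\psi)\,\varepsilon_v\;\in\;\cD^{u+v}(K).
\]
For functions, the next lemma is dual to the construction of the cooperad in~\cite[Section 2]{hkp}.

\begin{lem}
These compositions make $\cD$ a dg operad with weights. Its unit is evaluation at $0$ on $\Omega(1)=\Q[z,dz]$.
\end{lem}
\begin{proof}
Equivariance and the unit laws follow directly from the substitution, and compositions are chain maps because $\varepsilon$ is one. Each associativity law compares two composites of expansions, in parameters $t$ and $s$. For insertions at distinct places $i,i'$, both composites send the inserted coordinates to $z_i+ty_j$ and $z_{i'}+sx_l$. For nested insertions, both send them to $z_i+ty_j$ and $z_i+ty_{j_0}+stx_l$, provided that we call the parameter of the innermost cluster $st$ when that cluster is expanded first.

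In either case all differences of coordinates become units of the ring $S[[s,t]][(st)^{-1}]$, where $S$ is the tensor product of the three de Rham algebras. This ring embeds in both $S((s))((t))$ and $S((t))((s))$. So both composites take values in it, and they are equal because they agree on the coordinates. Comparing coefficients gives associativity.
\end{proof}

Let $\cC\subset\cD$ be the part of degree zero, so that $\cC^w(I)=(O(I)^w)^*$. It is a suboperad with zero differential. Define elements $T,g\in\cD^1(1)$, of degrees $0$ and $-1$, by $T(z)=1$ and $g(dz)=1$. Then $dg=T$. Let $\partial_i$ and $\iota_i$ denote Lie derivative and contraction along $\partial/\partial z_i$. Taylor's formula gives
\begin{equation}\label{right}
\phi\circ_iT=\phi\,\partial_i,\qquad\phi\circ_ig=\phi\,\iota_i .
\end{equation}
Consequently $\cD(1)=\Q[T]\otimes\Lambda[g]$ is the Koszul resolution of $\Q$ over $\Q[T]$. Moreover, with $R_n=\Q[T]^{\otimes n}$, composition is an isomorphism of complexes
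\begin{equation}\label{koszul}
\cC(n)\otimes_{R_n}\cD(1)^{\otimes n}\;\cong\;\cD(n).
\end{equation}
Indeed, inserting $g$ in $\phi\in\cC(n)$ at the places $i_1<\dots<i_q$ gives, up to sign, the functional which applies $\phi$ to the coefficient of $dz_{i_1}\cdots dz_{i_q}$. In particular $H(\cD(n))=\Tor_*^{R_n}(\cC(n),\Q)$.

Let $A(I)\subset\Omega(I)^0$ be the Arnold algebra, generated by the forms $\omega_{ij}=d\log(z_i-z_j)$. Their expansions contain no negative powers of $t$, so $\varepsilon_0$ is multiplicative on $A(K)$. It is given by
\[
\omega_{aa'}\mapsto\omega_{aa'}\otimes1,\qquad
\omega_{aj}\mapsto\omega_{ai}\otimes1,\qquad
\omega_{jj'}\mapsto1\otimes\omega_{jj'}
\]
for $a,a'\in I\setminus\{i\}$ and $j,j'\in J$. This is the usual cooperad structure on the cohomology of configuration spaces. By the theorems of Arnold and Cohen~\cite{arnold,cohen} its dual operad is $\cG$, with product and bracket dual to the basis $1,\omega_{12}$ of $A(2)$; see~\cite[Section 4.2]{fresse}. Restriction of functionals therefore gives a surjective morphism of dg operads
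\[
\pi\colon\cD^0\to\cG .
\]

\begin{lem}\label{arnold}
The map $\pi$ is a quasi-isomorphism, and $\cD^w$ is acyclic for $w\neq0$.
\end{lem}
\begin{proof}
Let $P_i\subset\Omega(n)$ be the subcomplex spanned by $\Q[z_i,dz_i]$ and the forms
\[
(z_i-z_j)^{-m},\qquad(z_i-z_j)^{-m}(dz_i-dz_j)\qquad(j<i,\ m\geq1).
\]
By partial fractions in $z_n$, multiplication $\Omega(n-1)\otimes P_n\to\Omega(n)$ is bijective. Hence $\Omega(n)\cong P_1\otimes\dots\otimes P_n$ as complexes. The weight zero part $P_i^0$ is spanned by $1$ and the $\omega_{ij}$ with $j<i$, so Arnold's three term relation gives $P_1^0\otimes\dots\otimes P_n^0=A(n)$.

Each $P_i$ is stable under the Euler contraction $\iota_E=\sum z_j\iota_j$, and $[d,\iota_E]$ is multiplication by the weight. So every other summand $P_1^{w_1}\otimes\dots\otimes P_n^{w_n}$ is contracted by applying $\iota_E/w_i$ to the first factor with $w_i\neq0$. Now dualize in each weight.
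\end{proof}

In $\cD$ the element $g$ satisfies relations which we do not wish to impose. We therefore define
\[
\cF=\cC\langle g\rangle,\qquad dg=T,
\]
with $g$ of degree $-1$ and weight one. There is a morphism $r\colon\cF\to\cD$ which is the identity on $\cC$ and on $g$. It is surjective by~\eqref{koszul}.

\begin{thm}\label{main}
The morphism $r\colon\cF^w\to\cD^w$ is a quasi-isomorphism for every $w\leq0$. Thus $\cF$ is acyclic in negative weights, and $\pi r\colon\cF^0\to\cG$ is a surjective quasi-isomorphism of dg operads.
\end{thm}
\begin{proof}
Let $N_p(n)\subseteq\cF(n)$ be spanned by the trees whose root vertex has at least $p$ inputs. The differential replaces one $g$ by $T$ and merges the two adjacent vertices, which cannot decrease the number of inputs at the root. So we have a finite filtration by subcomplexes
\[
\cF(n)=N_1(n)\supseteq N_2(n)\supseteq\dots\supseteq N_n(n)\supseteq N_{n+1}(n)=0 .
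\]
Put $M(n)=\cF(n)/N_2(n)$. Since $\cC(1)=\Q[T]$, composition at the output makes $M(n)$ a complex of free $\Q[T]$-modules in degrees $\leq0$. As graded modules,
\[
M(1)=\Q[T]\otimes\bigl(\Q\oplus g\cF(1)\bigr),\qquad
M(n)=\Q[T]\otimes g\cF(n)\quad(n\geq2).
\]
Each input of the root is either a leaf or an edge labelled $g$. Hence composition induces an isomorphism of complexes
\begin{equation}\label{graded}
\bigoplus\;\cC(p)\otimes_{R_p}\bigl(M(I_1)\otimes\dots\otimes M(I_p)\bigr)\;\cong\;N_p(n)/N_{p+1}(n),
\end{equation}
where the sum is over the partitions of $\{1,\dots,n\}$ into $p$ non-empty blocks, listed in order of their least elements.

The complex $M(1)=\cF(1)$ is the tensor algebra on the acyclic complex spanned by $g$ and $T$, so $H(M(1))=\Q$. Thus $M(1)\to\cD(1)$ is a map between free resolutions of $\Q$ over $\Q[T]$, and is a homotopy equivalence over $\Q[T]$. By~\eqref{koszul} and the case $p=n$ of~\eqref{graded},
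\begin{equation}\label{top}
r\colon N_n(n)\to\cD(n)\quad\text{is a quasi-isomorphism.}
\end{equation}

Call a complex \emph{positive} if its total cohomology is finite dimensional and lies in weights $\geq1$. In view of~\eqref{top}, it is enough to prove that $N_p(n)/N_{p+1}(n)$ is positive for $1\leq p<n$. We use induction on $n$. There is nothing to prove for $n=1$, so let $n\geq2$ and assume in particular that $M(m)$ is positive for $2\leq m<n$.

Suppose first that $2\leq p<n$. All blocks in~\eqref{graded} have fewer than $n$ elements, and some block has at least two. So $M(I_1)\otimes\dots\otimes M(I_p)$ is positive. By Lemma~\ref{arnold} the module $\cC(p)$ satisfies the hypothesis of Lemma~\ref{tor}, and it follows that $N_p(n)/N_{p+1}(n)$ is positive. Combining this with~\eqref{top}, we see that $H(N_2(n))$ is finite dimensional and lies in weights $\geq0$.

It remains to treat $p=1$, that is, the complex $M=M(n)$. Let $q\colon H(\cF(n))\to H(M)$ be induced by the projection. In the long exact sequence of the pair $(\cF(n),N_2(n))$, the space $\ker q$ is a quotient of $H(N_2(n))$ and $\coker q$ is a subspace of it. So both are finite dimensional and lie in weights $\geq0$. Now consider the exact sequence
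\[
0\longrightarrow M\stackrel{T}{\longrightarrow}M\longrightarrow M/TM\longrightarrow0 .
\]
The map $f\mapsto gf$ is a bijection $\cF(n)\to M/TM$ which raises weight by one. The formula
\[
d(gf)=Tf-g\,df
\]
shows that it anticommutes with the differentials, and that it identifies the connecting homomorphism of our sequence with $q$. Exactness then gives
\[
T\,H(M)\cong\coker q,\qquad H(M)/T\,H(M)\cong g\cdot\ker q .
\]
Hence $H(M)$ is finite dimensional, and $H(M)/T\,H(M)$ lies in weights $\geq1$. A non-zero class of lowest weight in $H(M)$ is not in the image of $T$, so it has weight $\geq1$. Thus $M$ is positive, and the induction is complete.
\end{proof}

For $m\in\Z$ define $\mu_m\in\cC^{-m-1}(2)$ by $\mu_m(f)=\Res_{z=0}z^mf(z,0)\,dz$, and let
\[
\mu=\tfrac12\bigl(1+(12)\bigr)\mu_{-1},\qquad
\beta=\tfrac12\bigl(1+(12)\bigr)(\mu_0\circ_1g)
\]
in $\cF^0(2)$. We call a morphism $\Phi\colon\cG_\infty\to\cF^0$ a \emph{normalized lift} if $\pi r\Phi=\kappa$, $\Phi(m_2)=\mu$ and $\Phi(m_{1,1})=\beta$.

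\begin{cor}\label{normal}
Normalized lifts exist.
\end{cor}
\begin{proof}
A derivative has no residue, so $d(\mu_0\circ_1g)=\mu_0\circ_1T=0$. Thus $\mu$ and $\beta$ are symmetric cocycles. Since $\mu_{-1}(1)=1$, $\mu_0(\iota_1\omega_{12})=1$ and $\omega_{12}=\omega_{21}$, their images in $\cG$ are the product and the bracket. Apply Lemma~\ref{lift} and Theorem~\ref{main}.
\end{proof}

\section{Vertex algebras and the structure of the BRST complex}

We refer to~\cite{kac} for the axioms of a vertex superalgebra, with vacuum $\vac$, fields $Y(a,z)=\sum a_{(m)}z^{-m-1}$ and translation operator $Ta=a_{(-2)}\vac$. A \emph{derivation} is a graded derivation of all the products ${}_{(m)}$; it kills $\vac$ and commutes with $T$. A \emph{dg vertex algebra} is a vertex superalgebra $V$ over $k$ with a $\Z$-grading by degree, which refines the parity and for which all the products have degree zero, together with a square zero derivation $d$ of degree one.

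A \emph{conformal grading} is a further decomposition $V=\bigoplus_{s\in\Z}V^s$ into subcomplexes such that $\vac\in V^0$ and ${V^s}_{(m)}V^{s'}\subseteq V^{s+s'-m-1}$. We call $V$ a \emph{topological vertex algebra} if it has a conformal grading and an element $G\in V^2$ of degree $-1$ such that $L=dG$ satisfies $L_{(0)}=T$ and $L_{(1)}|_{V^s}=s$. The algebras considered in~\cite{lz,kvz,ggt} are all of this kind, with $d$ the BRST operator. The operators $g=G_{(0)}$ and $b=G_{(1)}$ then satisfy
\[
[d,g]=T,\qquad[d,b]=L_{(1)} .
\]

For any dg vertex algebra and any linear map $g$ of degree $-1$ with $[d,g]=T$, the symmetrized operations of Lian and Zuckerman are
\begin{equation}\label{ops}
\begin{split}
x\cdot y&=\tfrac12\bigl(x_{(-1)}y+(-1)^{|x||y|}y_{(-1)}x\bigr),\\
(-1)^{|x|}[x,y]&=\tfrac12\bigl((gx)_{(0)}y+(-1)^{|x||y|}(gy)_{(0)}x\bigr).
\end{split}
\end{equation}
In the form given in~\cite{ggt}, their conjecture reads as follows.

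\begin{conj}\label{lzconj}
On every topological vertex algebra the operations~\eqref{ops}, with $g=G_{(0)}$, are the product and bracket of a $G_\infty$ structure.
\end{conj}

To apply Theorem~\ref{main} we recall the correlation functions of $V$. Let $a_1,\dots,a_n\in V$. By locality, for large $N$ the series
\[
\prod_{i<j}(z_i-z_j)^N\;Y(a_1,z_1)\cdots Y(a_n,z_n)\vac
\]
is unchanged, apart from the Koszul sign, when the fields are reordered. Moving each field in turn next to the vacuum shows that it lies in $V[[z_1,\dots,z_n]]$. Dividing by the product we obtain an element
\[
\langle a_1,\dots,a_n\rangle(z)\;\in\;V[[z_1,\dots,z_n]][(z_i-z_j)^{-1}]
\]
which does not depend on $N$. Its homogeneous component of weight $w$ lies in the algebraic tensor product $O(n)^w\otimes V$. So any $\phi\in\cC^w(n)$ can be applied to that component, giving an element $\rho(\phi)(a_1,\dots,a_n)$ of $V$.

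For conformally graded algebras the next lemma is contained in~\cite[Section 3]{hkp}. We include a proof which uses no grading.

\begin{lem}\label{action}
The map $\rho\colon\cC\to\End_V$ is a morphism of dg operads, with $\rho(T)=T$ and $\rho(\mu_m)(x,y)=x_{(m)}y$. Every derivation of $V$ is a derivation of all the operations $\rho(\phi)$.
\end{lem}
\begin{proof}
The formulas $\langle a\rangle(z)=e^{zT}a$ and $\langle x,y\rangle(z,0)=Y(x,z)y$ give the values of $\rho$ on the unit, $T$ and $\mu_m$. Equivariance was noted above. The statement on derivations is immediate from the definition, and applied to $d$ it shows that $\rho$ is a chain map. By equivariance it remains to check composition at the last input. For this it suffices to prove
\begin{equation}\label{ope}
\varepsilon\langle a_1,\dots,a_{n-1},c_1,\dots,c_m\rangle
=\bigl\langle a_1,\dots,a_{n-1},\langle c_1,\dots,c_m\rangle(ty)\bigr\rangle(z)
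\end{equation}
and to apply $\phi\otimes\psi$ to the appropriate homogeneous component.

Write $x_1,\dots,x_m$ for the variables of the $c_j$, and take $N$ large. Let $\delta'(x)=\prod_{j<l}(x_j-x_l)^N$, and let $\delta(z,x)$ be the product of the $N$th powers of the remaining differences among $z_1,\dots,z_{n-1},x_1,\dots,x_m$. Then
\begin{align*}
B(x)&=\delta'(x)\,\langle c_1,\dots,c_m\rangle(x),\\
P(z,x)&=\delta(z,x)\,Y(a_1,z_1)\cdots Y(a_{n-1},z_{n-1})B(x)
\end{align*}
are power series. Translation covariance gives $TB=\sum_j\partial B/\partial x_j$, and hence
\[
B(z_n+ty)=e^{z_nT}B(ty)=Y(B(ty),z_n)\vac .
\]
The equation defining $P$ holds in $W[[x]]$, where $W=V((z_1))\cdots((z_{n-1}))$. There we may substitute $x_j=z_n+ty_j$, obtaining
\[
P(z,z_n+ty)=\delta(z,z_n+ty)\,Y(a_1,z_1)\cdots Y(a_{n-1},z_{n-1})Y(B(ty),z_n)\vac .
\]
The differences $z_i-z_j$ act invertibly on $W[[z_n]]$, so $V[[z]][(z_i-z_j)^{-1}]$ embeds in it, and the embedding takes each correlation function to the corresponding product of fields. We may therefore replace the product of fields above by $\langle a_1,\dots,a_{n-1},B(ty)\rangle(z)$. Division by $\delta(z,z_n+ty)\,\delta'(ty)$ now gives~\eqref{ope}.
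\end{proof}

Since $g$ was adjoined freely, each null-homotopy $g$ of $T$ on $V$ extends $\rho$ uniquely to a morphism of dg operads $\rho_g\colon\cF\to\End_V$. Over a field such a null-homotopy exists exactly when $T$ is zero in cohomology.

\begin{thm}\label{maintheorem}
Let $V$ be a dg vertex algebra over a field of characteristic zero whose translation operator is zero on $H(V)$. Let $g$ be any linear map of degree $-1$ with $[d,g]=T$.
\begin{enumerate}
\item For each normalized lift $\Phi$, the composite $\rho_g\Phi$ is a $G_\infty$ structure on $(V,d)$ with product and bracket~\eqref{ops}. For fixed $\Phi$, it is strictly preserved by all morphisms of dg vertex algebras which commute with $g$.
\item Up to isotopy this structure is independent of both $\Phi$ and $g$.
\item Every morphism between two such dg vertex algebras, whether or not it commutes with $g$, is the linear part of a $G_\infty$ morphism.
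\end{enumerate}
In particular Conjecture~\ref{lzconj} is true.
\end{thm}
\begin{proof}
(1) By Lemma~\ref{action}, $\rho_g(\mu)$ and $\rho_g(\beta)$ are the operations~\eqref{ops}. Morphisms preserve correlation functions, which gives the naturality. Together with Corollary~\ref{normal} this proves the conjecture.

(2) Let $g'$ and $\Phi'$ be other choices. Adjoin to $\cF$ a unary cocycle $c$ of degree $-1$ and weight one. The operad $\cF\langle c\rangle$ acts on $V$ by $\rho_g$ and $c\mapsto g'-g$. As a complex it is a sum, over trees, of tensor products of components of $\cF$, with the weight raised by the number of edges labelled $c$. Since $\cF$ is acyclic in negative weights, the K\"unneth formula shows that only trees without such edges contribute to cohomology in weight zero. So the morphism $\cF\langle c\rangle^0\to\cF^0\to\cG$ given by $c\mapsto0$ is a surjective quasi-isomorphism.

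The projection $\cF\langle c\rangle\to\cF$ has two sections $j,j'$ which fix $\cC$, given by $j(g)=g$ and $j'(g)=g+c$. Both $j\Phi$ and $j'\Phi'$ lift $\kappa$, and on $V$ they give $\rho_g\Phi$ and $\rho_{g'}\Phi'$. Apply Proposition~\ref{unique}.

(3) Let $f\colon V\to W$ be a morphism. On the dg vertex algebra $V\times W$ there are two null-homotopies of $T$,
\[
g'(v,w)=\bigl(g_Vv,\;fg_Vv+g_W(w-fv)\bigr),\qquad g''(v,w)=(g_Vv,\,g_Ww).
\]
The graph of $f$ is a morphism $V\to V\times W$ which intertwines $g_V$ and $g'$, and the projection to $W$ intertwines $g''$ and $g_W$. By (1) these are strict morphisms. Composing them with the isotopy supplied by (2) on $V\times W$ gives the result.
\end{proof}

In most examples the action passes to the smaller operad $\cD$.

\begin{lem}\label{factor}
If $g$ is a derivation of $V$ with $g^2=0$, then $\rho_g$ factors through $r\colon\cF\to\cD$.
\end{lem}
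\begin{proof}
Consider the relations $g\circ g=0$ and $g\circ\phi=\sum_i\phi\circ_ig$, for $\phi\in\cC$. They hold on $V$ by Lemma~\ref{action}. They hold in $\cD$ too, where both sides of the second send $\sum f_i\,dz_i$ to $\sum\phi(f_i)$. Using them to move each $g$ towards the leaves, we can write any element of $\cF$ as a sum of elements of $\cC$ with at most one $g$ inserted at each input. By~\eqref{koszul} such an expression is unique in $\cD$. So the relations generate $\ker r$.
\end{proof}

\begin{rem}
In this case the structure is explicit. The proof of Lemma~\ref{arnold} gives a contraction of $\ker\pi$ by partial fractions; let $h$ be its average over the symmetric groups. Formula~\eqref{recursion} defines a morphism $\Phi\colon\cG_\infty\to\cD^0$ by the recursion $\Phi(e)=h\Phi(de)$ on generators of arity at least three, starting from $r\mu$ and $r\beta$. By Lemma~\ref{lift} and Theorem~\ref{main} it comes from a normalized lift.
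\end{rem}

The structure of~\cite{ggt} is strict in conformal weight zero. Ours has the same property whenever the weights are non-negative.

\begin{prop}\label{strict}
Suppose that $V$ has a conformal grading with $V^s=0$ for $s<0$, and that $g$ is a square zero derivation of weight one. Then $\cD^0$ acts on $V^0$ through $\pi\colon\cD^0\to\cG$. In particular all the $G_\infty$ operations of arity at least three vanish on $V^0$.
\end{prop}
\begin{proof}
Let $a_1,\dots,a_n\in V^0$. In the vertex algebra $\Lambda[dz_1,\dots,dz_n]\otimes V$ the operators $e^{dz_ig}=1+dz_i\,g$ are commuting automorphisms. Put $\hat a_i=e^{dz_ig}a_i$, and let $\Theta(a_1,\dots,a_n)\in\Omega(n)^0\otimes V^0$ be the component of $\langle\hat a_1,\dots,\hat a_n\rangle$ with values in $V^0$. By~\eqref{right} and~\eqref{koszul}, an element of $\cD^0(n)$ acts by pairing with $\Theta$. So we must show that $\Theta\in A(n)\otimes V^0$.

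Put $c_j=(ga_1)_{(0)}a_j\in V^0$. As there are no negative weights, for $m\geq0$ and $j>1$ we have
\[
\hat a_{1\,(m)}\hat a_j=e^{dz_jg}\bigl((a_1+(dz_1-dz_j)ga_1)_{(m)}a_j\bigr)
=\delta_{m,0}\,(dz_1-dz_j)\,e^{dz_jg}c_j .
\]
Split $Y(\hat a_1,z_1)$ into its modes with $m\geq0$ and those with $m<0$. The first part kills $\vac$, and its commutator with $Y(\hat a_j,z_j)$ is the expansion of $\omega_{1j}\,Y(e^{dz_jg}c_j,z_j)$. In the second part every term except $a_{1\,(-1)}$ raises conformal weight, and so has no component in $V^0$. Therefore
\[
\Theta(a_1,\dots,a_n)=a_{1\,(-1)}\Theta(a_2,\dots,a_n)
+\sum_{j>1}\pm\,\omega_{1j}\,\Theta(a_2,\dots,c_j,\dots,a_n),
\]
and the claim follows by induction from $\Theta(a)=a$.
\end{proof}

We turn to the Batalin--Vilkovisky operator. The map $b=G_{(1)}$ anticommutes with $d$ only on $V^0$, which carries all the cohomology. So we take for $\Delta$ its restriction to $V^0$, extended by zero.

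\begin{thm}\label{bvtheorem}
Let $V$ be a topological vertex algebra with $G_{(1)}^2=0$, with arbitrary conformal weights. The $G_\infty$ structure of Theorem~\ref{maintheorem} for $g=G_{(0)}$ extends to a $BV_\infty$ structure, natural in $(V,G)$, whose operator $\Delta$ is $G_{(1)}$ on $V^0$ and zero on $V^s$ for $s\neq0$. If the weights are non-negative, it restricts to a strict BV structure on $V^0$.
\end{thm}
\begin{proof}
The zero mode $g$ is a derivation, and $[b,T]=g$. Taking the commutator of $b^2=0$ with $T$ once and then twice gives $[b,g]=0$ and $g^2=0$. By Lemma~\ref{factor} we have an action $\rho\colon\cD\to\End_V$, and $\cD^0$ acts by operations which preserve conformal weight.

For $\phi\in\cD$ put $\iota\phi=(-1)^{|\phi|}\phi\,\iota_E$. The substitution defining $\varepsilon$ is linear, so $\varepsilon\iota_E=(\iota_E\otimes1+1\otimes\iota_E)\varepsilon$. Hence $\iota$ is a square zero derivation of the operad $\cD$, and by Cartan's formula it anticommutes with $d$ on $\cD^0$. Since $\iota_E\omega_{ij}=1$, it descends to the derivation of $\cG$ which sends the product to the bracket. We claim that
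\begin{equation}\label{euler}
b\circ\rho(\phi)-(-1)^{|\phi|}\sum_i\rho(\phi)\circ_ib=\rho(\iota\phi).
\end{equation}
Both sides are derivations in $\phi$, so it is enough to check this on $g$ and on $\cC$. For $\phi=g$ both sides vanish. For $\phi\in\cC$ it follows from~\eqref{right}, the equation $b\vac=0$ and the commutator formula $[b,Y(a,z)]=Y(ba,z)+zY(ga,z)$.

Let $U=\Q[\ell]\otimes\Lambda[b]$ be the dg Hopf algebra with primitive generators and $db=\ell$. It acts on $\cD^0$ by $\ell\mapsto0$, $b\mapsto\iota$, and on $V$ by $\ell\mapsto L_{(1)}$, $b\mapsto G_{(1)}$. By~\eqref{euler}, $V$ is an algebra over $\cD^0\rtimes U$.

Put $\cE=\cD^0\rtimes\Lambda[b]$. Substituting integers for the $n$ copies of $\ell$, we regard elements of $(\cD^0\rtimes U)(n)$ as polynomial functions $f\colon\Z^n\to\cE(n)$. In these terms
\[
(df)(s)=\Bigl(d+\sum_is_i\frac{\partial}{\partial b_i}\Bigr)f(s),\qquad
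(f\circ_if')(s)=f(s')\circ_if'(s''),
\]
where $s''$ consists of the entries of $s$ at the inputs of $f'$, and $s'$ is obtained from $s$ by replacing these entries by their sum. The function $f$ acts on $V^{s_1}\otimes\dots\otimes V^{s_n}$ by $f(s)$.

The same formulas, applied in each degree to arbitrary functions $\Z^n\to\cE(n)$, define a dg operad $\cB$ acting on $V$. Indeed each instance of an axiom involves only finitely many values of the functions, and these can be interpolated by polynomials. As a complex $\cB(n)$ is a product of factors indexed by $s\in\Z^n$. If some $s_i\neq0$ the factor is acyclic, being a tensor product with the acyclic complex $(\Lambda[b_i],s_i\partial/\partial b_i)$. Evaluation at $s=0$ followed by $\pi$ is therefore a surjective quasi-isomorphism of dg operads
\[
\cB\longrightarrow\cE\longrightarrow\cG\rtimes\Lambda[b]=\BV .
\]
Map $\cG_\infty$ to the constant functions in $\cB$ by $r\Phi$. Send $\Delta$ to the function with value $b$ at $s=0$ and value zero elsewhere, which is a cocycle. This partial lift of $\kappa$ extends to $\BV_\infty$ by Lemma~\ref{lift}, and the extension does not involve $V$. If the weights are non-negative, Proposition~\ref{strict} shows that $\cB$ acts on $V^0$ through $\BV$.
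\end{proof}

\section{Applications}

The original examples of Lian and Zuckerman~\cite{lz} are the BRST complexes of string backgrounds. Such a complex is the tensor product of a conformal vertex algebra of central charge $26$ with the ghost system, and $G$ is the antighost, so that $G_{(1)}^2=0$. Negative weights are always present, and they are unbounded when the first factor contains a Lorentzian lattice vertex algebra. By Theorem~\ref{bvtheorem} each of these complexes is itself a $BV_\infty$-algebra, without completion and over any field over which it is defined.

Next let $X$ be a complex manifold or a smooth complex variety, and let $\Omega^{ch}_X$ be its chiral de Rham sheaf~\cite{msv}. In a coordinate chart it has sections $L,J,Q,G$ with
\[
Q_{(0)}^2=G_{(0)}^2=0,\qquad[Q_{(0)},G_{(0)}]=T .
\]
By~\cite[Theorem 4.2]{msv}, a change of coordinates fixes $L$ and $G$ and alters $J$ and $Q$ by elements of the image of $T$. The derivations $J_{(0)}$, $Q_{(0)}$ and $G_{(0)}$ are therefore globally defined for every $X$. They can be used in two ways:
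\[
\begin{array}{c|cccc}
&d&g&\text{degree}&\text{weight}\\\hline
\text{forms}&Q_{(0)}&G_{(0)}&J_{(0)}&L_{(1)}\\
\text{polyvector fields}&G_{(0)}&Q_{(0)}&-J_{(0)}&L_{(1)}+J_{(0)}
\end{array}
\]
In both cases the weights are non-negative. The part of weight zero is the de Rham algebra with zero bracket in the first case, and the algebra of polyvector fields with the Schouten bracket and zero differential in the second.

\begin{cor}
For every $X$, with no condition on $c_1(X)$, each of these choices makes $\Omega_X^{ch}$ a sheaf of $G_\infty$-algebras with product and bracket~\eqref{ops}. The inclusion of the differential forms, or of the polyvector fields, is a strict morphism and a quasi-isomorphism of sheaves.
\end{cor}
\begin{proof}
Fix a normalized lift. By Theorem~\ref{maintheorem}(1) the local structures are compatible with restrictions and changes of coordinates, so they glue. Strictness follows from Proposition~\ref{strict}. Locally the weight operator is $[d,G_{(1)}]$ in the first case and $[d,Q_{(1)}]$ in the second, so the components of positive weight are acyclic.
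\end{proof}

\begin{rem}\label{counter}
The hypothesis $G_{(1)}^2=0$ cannot be omitted from Theorem~\ref{bvtheorem}. Let $V$ be the algebra of sections over the affine plane with the polyvector field structure, and now write $G$, $L$, $g$, $b$ for its data as a topological vertex algebra. Then
\[
H(V)=V^0=\mathbb C[x,y]\otimes\Lambda[\xi,\eta],\qquad
b|_{V^0}=\pm(\partial_x\partial_\xi+\partial_y\partial_\eta).
\]
Regrade $V$ so that $x,\xi,y,\eta$ have degrees $0,1,2,-1$ and their conjugate fields have the opposite degrees. This does not change the degrees of $d$ and $G$. For the cocycle $\alpha=x^2\xi\eta$ of degree zero put
\[
G'=G+Tg\alpha,\qquad L'=dG'=L+T^2\alpha .
\]
Then $L'_{(0)}=L_{(0)}$ and $L'_{(1)}=L_{(1)}$. The $\lambda$-brackets $[L_\lambda\alpha]=T\alpha$ and $[\alpha_\lambda\alpha]=0$ give $[L'{}_\lambda L']=(T+2\lambda)L'$, so $L'$ is again a Virasoro element. Thus $(V,G')$ is a topological vertex algebra, also in the sense of~\cite{kvz}. Its operator $b'=G'_{(1)}=b-(g\alpha)_{(0)}$ satisfies
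\[
b'\xi=\pm2x\xi\eta,\qquad b'(x\xi\eta)=\pm\eta .
\]
So $b'^2\neq0$ on $H(V)$, whereas the operator $\Delta$ of a $BV_\infty$-algebra has square zero in cohomology. Theorem~\ref{maintheorem} does apply to $(V,G')$.
\end{rem}

\subsection{Realizing Gerstenhaber algebras}

One might expect the $G_\infty$-algebras coming from vertex algebras to be of some special homotopy type. The last result shows that they are not, apart from having a unit.

\begin{prop}
Let $B$ be a unital dg Gerstenhaber algebra. There is a dg vertex algebra $V$ satisfying the hypothesis of Theorem~\ref{maintheorem} whose $G_\infty$ structure is connected to $B$ by a zigzag of strict quasi-isomorphisms.
\end{prop}
\begin{proof}
By the usual process of adjoining generators to kill cohomology, we may replace $B$ by a resolution which is free as a unital graded Gerstenhaber algebra on a well-ordered set $S$, and whose differential $\delta$ takes each generator to an expression in smaller ones. Then $B=\operatorname{Sym}(\theta\mathfrak g)$, where $\theta$ is a symbol of degree one and $\mathfrak g$ is a free graded Lie algebra on a copy of $S$.

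Let $V$ be the universal affine vertex algebra at level zero of the graded Lie algebra $\Lambda[\theta]\otimes\mathfrak g$, with $\theta\mathfrak g$ in weight zero and $\mathfrak g$ in weight one. The operators $\partial/\partial\theta$ and $\theta T$ are derivations of the current Lie conformal algebra $k[T]\otimes\Lambda[\theta]\otimes\mathfrak g$. They induce square zero derivations $g$ and $d_0$ of $V$, with $[d_0,g]=T$ and $d_0V^0=0$. The Poincar\'e--Birkhoff--Witt theorem identifies the Gerstenhaber algebra $V^0$ with $B$. It also identifies the associated graded of $(V,d_0)$ with the symmetric algebra on the complex $(k[T]\otimes\Lambda[\theta]\otimes\mathfrak g,\,\theta T)$, whose cohomology is $\theta\mathfrak g$. Hence $(V^s,d_0)$ is acyclic for $s>0$.

To extend $\delta$, let $W=\Lambda[\tau]\otimes V$, with $\tau$ of degree $-1$ and weight zero. For $a,c$ of weight zero in $V$ or in $W$, and $m\geq0$, we have
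\[
a_{(m)}c=0,\qquad(ga)_{(m+1)}c=0,\qquad(ga)_{(m)}gc=-(-1)^{|a|}g\bigl((ga)_{(m)}c\bigr).
\]
So the non-negative products of $a,c,ga,gc$ are determined by $g$ and the Gerstenhaber bracket. By the universal property of $V$, the morphism of Gerstenhaber algebras $1+\tau\delta\colon V^0\to W^0$ therefore extends to a morphism of vertex algebras $1+\tau d_1\colon V\to W$ commuting with $g$. Here $d_1$ is a derivation of weight zero which extends $\delta$ and satisfies $[d_1,g]=0$. The derivations $d_1^2$ and $[d_0,d_1]$ vanish on $V^0$ and commute with $g$. They are zero because $V^0$ and $gV^0$ generate $V$. Thus $d=d_0+d_1$ is a differential with $[d,g]=T$.

Grade $V$ by the number of occurrences of each element of $S$, and compare two multidegrees at the largest element of $S$ where they differ. This is a well-ordering, and $d_0$ preserves the multidegree while $d_1$ lowers it. The top component of a $d$-cocycle $v$ of positive weight is a $d_0$-cocycle, so it equals $d_0v'$ for some $v'$ of the same multidegree. Then $v-dv'$ is zero or has smaller top multidegree. It follows that $(V^s,d)$ is acyclic for $s>0$. The inclusion $(B,\delta)=V^0\to V$ is thus a quasi-isomorphism, and it is strict by Proposition~\ref{strict}.
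\end{proof}

\begin{thebibliography}{99}

\bibitem{arnold} V.~I. Arnold, \emph{The cohomology ring of the colored braid group}, Math. Notes \textbf{5} (1969), 138--140.

\bibitem{butson} D.~Butson, \emph{Equivariant localization in factorization homology and applications in mathematical physics I: Foundations}, arXiv:2011.14988.

\bibitem{cohen} F.~R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{dpp} C.~Dupont, E.~Panzer and B.~Pym, \emph{Logarithmic morphisms, tangential basepoints, and little disks}, arXiv:2408.13108.

\bibitem{es} C.~Elliott and P.~Safronov, \emph{Topological twists of supersymmetric algebras of observables}, arXiv:1805.10806.

\bibitem{fresse} B.~Fresse, \emph{Homotopy of operads and Grothendieck--Teichm\"uller groups, Part 1}, Math. Surveys Monogr. 217, Amer. Math. Soc., 2017.

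\bibitem{ggt} I.~G\'alvez, V.~Gorbounov and A.~Tonks, \emph{Homotopy Gerstenhaber structures and vertex algebras}, arXiv:math/0611231.

\bibitem{gtv} I.~G\'alvez-Carrillo, A.~Tonks and B.~Vallette, \emph{Homotopy Batalin--Vilkovisky algebras}, J. Noncommut. Geom. \textbf{6} (2012), 539--602; numbering as in arXiv:0907.2246.

\bibitem{getzler} E.~Getzler, \emph{Batalin--Vilkovisky algebras and two-dimensional topological field theories}, Comm. Math. Phys. \textbf{159} (1994), 265--285.

\bibitem{hkp} R.~Hortsch, I.~Kriz and A.~Pultr, \emph{A universal approach to vertex algebras}, arXiv:1006.0027.

\bibitem{huang} Y.-Z. Huang, \emph{Operadic formulation of topological vertex algebras and Gerstenhaber or Batalin--Vilkovisky algebras}, arXiv:hep-th/9306021.

\bibitem{hz} Y.-Z. Huang and W.~Zhao, \emph{Semi-infinite forms and topological vertex operator algebras}, arXiv:math/9903014.

\bibitem{kac} V.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., Univ. Lecture Ser. 10, Amer. Math. Soc., 1998.

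\bibitem{kvz} T.~Kimura, A.~A. Voronov and G.~J. Zuckerman, \emph{Homotopy Gerstenhaber algebras and topological field theory}, arXiv:q-alg/9602009.

\bibitem{lz} B.~H. Lian and G.~J. Zuckerman, \emph{New perspectives on the BRST-algebraic structure of string theory}, Comm. Math. Phys. \textbf{154} (1993), 613--646.

\bibitem{lv} J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem{msv} F.~Malikov, V.~Schechtman and A.~Vaintrob, \emph{Chiral de Rham complex}, Comm. Math. Phys. \textbf{204} (1999), 439--473.

\bibitem{sw} P.~Salvatore and N.~Wahl, \emph{Framed discs operads and Batalin--Vilkovisky algebras}, Q. J. Math. \textbf{54} (2003), 213--231.

\bibitem{tt} D.~Tamarkin and B.~Tsygan, \emph{Noncommutative differential calculus, homotopy BV algebras and formality conjectures}, Methods Funct. Anal. Topology \textbf{6} (2000), 85--100.

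\bibitem{vaintrob} D.~Vaintrob, \emph{Formality of little disks and algebraic geometry}, arXiv:2103.15054.

\bibitem{zeitlin} A.~M. Zeitlin, \emph{Homotopy relations for topological VOA}, arXiv:1104.5038.

\end{thebibliography}
\end{document}
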